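\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbf S^1}
\newcommand{\bA}{\mathbf A}
\newcommand{\Rp}{\mathbf{RP}^1}
\newcommand{\psld}{\mathsf{PSL}_2(\R)}
\newcommand{\sld}{\mathsf{SL}_2(\R)}
\newcommand{\cB}{\mathcal B}
\newcommand{\LL}{\Lambda^{(2)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rd}{\mathrm d}
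\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Area preserving actions]{Invariant Lorentz metrics and area preserving actions with a Cantor limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer two questions of Monclair on groups of circle diffeomorphisms that preserve an area form on the annulus of pairs of points. A smooth action topologically conjugate to a Schottky group preserves a smooth area form exactly when the two multipliers of each nontrivial element are reciprocal and different from $1$. This criterion fails in the presence of a cusp. Area preserving actions need not be Fuchsian, even along their limit set, and we describe their multipliers up to an arbitrarily small relative error. For real analytic Schottky actions, the condition on multipliers forces the action to be Fuchsian.
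\end{abstract}

\maketitle

\section{Introduction}

The group $\psld$ acts diagonally on the annulus $\bA=(\bS\times\bS)\setminus\Delta$ of pairs of distinct points of the circle, and preserves the form $(x-y)^{-2}\,\rd x\wedge\rd y$. This is the area form of the de Sitter surface. In general, an area form $e^u\,\rd x\wedge \rd y$ on $\bA$ amounts to a Lorentz metric $e^u\,\rd x\,\rd y$ whose lightlike curves are the horizontal and vertical lines. The curvature of such a metric is a source of rigidity, as in the work of \'Etienne Ghys \cite{Ghys87} on Anosov flows with smooth stable foliations. Ghys later proved that a smooth action of a closed surface group with maximal Euler number is smoothly conjugate into $\psld$ \cite{Ghys93}.

Daniel Monclair \cite{Monclair} calls an action on the circle {\em area preserving} if it preserves a smooth area form on $\bA$. He proves that such an action is topologically conjugate into $\psld$, and smoothly so if it has a dense orbit. For non-elementary actions, this leaves the case where the limit set is a Cantor set. One can then modify a Fuchsian action inside the gaps, so rigidity can only be expected along the limit set. Monclair accordingly calls an action {\em $L$-differentially Fuchsian} if it is conjugate into $\psld$ by a homeomorphism that agrees on the limit set with a diffeomorphism. He calls it {\em spectrally M\"obius-like} if nontrivial elements have at most two fixed points and, when there are two, the derivatives at these points are reciprocal and different from $1$. He asks the following.
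\begin{enumerate}
\item Is every non-elementary area preserving action $L$-differentially Fuchsian \cite[Question 1.12]{Monclair}?
\item Is every spectrally M\"obius-like action which is topologically conjugate into $\psld$ area preserving \cite[Question 1.14]{Monclair}?
\end{enumerate}

\bigskip
We show that the answer to the first question is no. For the second, the answer is yes for convex cocompact groups and no in general, even for non-elementary groups. Throughout, {\em smooth} means $C^\infty$ and actions preserve the orientation.

\bigskip
\noindent{\sc Existence of an invariant area form.}
We begin with the second question.

\begin{theo}\label{theo:criterion}
Let $\Gamma$ be a finitely generated, torsion free, discrete subgroup of $\psld$ whose limit set is a Cantor set.
\begin{enumerate}
\item If $\Gamma$ has no parabolic element, a smooth action topologically conjugate to that of $\Gamma$ is area preserving if and only if it is spectrally M\"obius-like.
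\item If $\Gamma$ has a parabolic element, there is a smooth spectrally M\"obius-like action, topologically conjugate to that of $\Gamma$, which preserves no continuous area form.
\end{enumerate}
\end{theo}

In the first case we call $\Gamma$ a {\em Schottky group}, and a smooth action topologically conjugate to that of $\Gamma$ a {\em Schottky action}. Monclair treated Schottky actions that are $C^1$-close to a Fuchsian one \cite[Theorem 1.15]{Monclair}, and built invariant forms of class $C^2$ for the $L$-differentially Fuchsian ones \cite[Theorem 1.11]{Monclair}. Cyclic actions with no invariant area form are also found in \cite[Section 3]{Monclair}; the point of the second item is that the group is non-elementary.

\bigskip
\noindent{\sc Failure of rigidity along the limit set.}
In support of the first question, Monclair showed that after a smooth conjugacy the Schwarzian derivative of every element of a non-elementary area preserving action vanishes on the limit set \cite[Theorem 1.13]{Monclair}. In our examples every element is projective near every point of the limit set. However, these projective germs do not come from a representation.

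\begin{theo}\label{theo:deformation}
Let $\Gamma$ be a Schottky group. There is a smooth path $(\rho_t)_{|t|<t_0}$ of area preserving Schottky actions, with $\rho_0$ the given action of $\Gamma$, such that $\rho_t$ is not $L$-differentially Fuchsian for $t\neq0$. More precisely, no homeomorphism conjugating $\rho_t$ into $\psld$ is bi-Lipschitz on the limit set.
\end{theo}

This also answers the local form of the question, raised after \cite[Theorem 1.15]{Monclair}.

\bigskip
\noindent{\sc The possible spectra.}
The {\em spectrum} of a Schottky action $\rho$ is the function
$$
\ell_\rho(\gamma)=-\log\rho(\gamma)'(\gamma^+)\ ,
$$
where $\gamma^+$ is the attracting fixed point of $\rho(\gamma)$. In Definition~\ref{def:admissible} we call a function on $\Gamma\setminus\{1\}$ {\em admissible} if it is given by the periods of a positive continuous function on the boundary of $\Gamma$, is invariant under $\gamma\mapsto\gamma^{-1}$, and has critical exponent less than $1$. Up to approximation, these are the only constraints.

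\begin{theo}\label{theo:spectra}
The spectrum of an area preserving Schottky action is admissible. Conversely, for every admissible $\ell$ and every $\epsilon>0$, there is an area preserving Schottky action $\rho$ with
$$
(1-\epsilon)\,\ell\leq\ell_\rho\leq(1+\epsilon)\,\ell\ .
$$
If $\ell$ is given by a locally constant function, one can take $\ell_\rho=\ell$.
\end{theo}

For instance, if $\Gamma$ has rank $r$ and $c>\log(2r-1)$, then $c$ times the cyclically reduced word length is the spectrum of an area preserving action.

\bigskip
\noindent{\sc Analytic actions.}
This flexibility disappears in the analytic category.

\begin{theo}\label{theo:analytic}
A real analytic Schottky action which is spectrally M\"obius-like is analytically conjugate into $\psld$.
\end{theo}

Monclair obtains this conclusion assuming that an analytic area form is preserved \cite[Theorem 1.9]{Monclair}. Here the assumption only concerns the multipliers.

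\bigskip
\noindent{\sc About the proofs.}
The conformal factor of the invariant metric is first defined on pairs of limit points by the theorem of Alexander Liv\v sic \cite{Livsic}. It is smooth along lightlike lines, and we extend it by the interpolation argument of Jean-Lin Journ\'e \cite{Journe}, which was adapted to Cantor sets by Matthew Nicol and Andrei T\"or\"ok \cite{NT}. The remaining error is flat, and we remove it on the whole annulus by a series over the group, in the spirit of Shlomo Sternberg \cite{Sternberg}. Our examples are piecewise projective maps smoothed in the gaps, a device familiar from the work of Ghys and Vlad Sergiescu \cite{GS}. The way we keep their multipliers reciprocal is modelled on the counting quasimorphisms of Robert Brooks \cite{Brooks} and the quasi-representations of Pascal Rolli \cite{Rolli}.

\tableofcontents

\section{Schottky actions}

We identify $\Rp$ analytically with $\bS=\R/\mathbb Z$ and, unless otherwise stated, compute derivatives in the coordinate of $\R/\mathbb Z$. In this section $\Gamma$ is a Schottky group, $\rho$ is a Schottky action of $\Gamma$ with limit set $\Lambda$, and we write $\gamma$ for $\rho(\gamma)$.

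\subsection{Coding}\label{sec:coding}
The group $\Gamma$ is free of rank $r\geq2$. It has a basis $\cB$ for which there are pairwise disjoint closed intervals $I_a$, indexed by the {\em letters} $a$ in $\cB\cup\cB^{-1}$, such that
$$
a(J_a)=I_a\ ,\quad\text{where } J_a=\bS\setminus\Int I_{a^{-1}}\ .
$$
See \cite{Button} for the Fuchsian action; for $\rho$ we transport the intervals by the conjugacy. All words are assumed to be reduced. For a word $w=w_1\cdots w_n$, let
$$
I_w=w_1\cdots w_{n-1}(I_{w_n})=w(J_{w_n})\ .
$$
The intervals associated with words of length $n$ are pairwise disjoint, their lengths tend uniformly to $0$ as $n$ grows, and $I_{wa}\subset\Int I_w$. We identify $\Lambda$ with the space $\partial\Gamma$ of infinite words $x=x_1x_2\cdots$, and denote the shift by $\sigma$.

Let $\LL=(\Lambda\times\Lambda)\setminus\Delta$, and define
$$
\Sigma=\{(x,y)\in\LL\mid x_1\neq y_1\}\ ,\qquad F(x,y)=(x_1^{-1}x,\,x_1^{-1}y)\ .
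$$
Writing $(x,y)$ as $\cdots y_2^{-1}y_1^{-1}x_1x_2\cdots$ identifies $F$ with the shift on bi-infinite words, which is a mixing subshift of finite type. The set $\Sigma$ is compact and open in $\LL$, and consists of the geodesics of the Cayley tree through the identity. Hence every $\Gamma$-orbit in $\LL$ meets $\Sigma$. Moreover, if $z$ and $\gamma z$ both lie in $\Sigma$, then $\gamma^{-1}$ is a vertex of the geodesic $z$, so that $\gamma$ is the product of letters by which some power of $F$ acts at $z$.

\subsection{The spectrum}
A nontrivial element $\gamma$ has exactly two fixed points $\gamma^+$ and $\gamma^-=(\gamma^{-1})^+$. Thus $\rho$ is spectrally M\"obius-like if and only if
\begin{equation}\label{eq:symmetric}
\ell_\rho(\gamma)=\ell_\rho(\gamma^{-1})>0\quad\text{for all }\gamma\neq1\ .
\end{equation}
For $x$ in $\Lambda\setminus\{\gamma^+,\gamma^-\}$, we have
\begin{equation}\label{eq:lipschitz}
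\ell_\rho(\gamma)=-\lim_{n\to\infty}\tfrac1n\log\dist(\gamma^nx,\gamma^+)\ .
\end{equation}
A conjugacy which is bi-Lipschitz on the limit set therefore preserves the spectrum.

\subsection{Contraction}
A compact subset $X$ of the line or the circle is {\em uniformly perfect} if there is $c>0$ such that, for every $x$ in $X$ and $0<s<c$, some $x'$ in $X$ satisfies $cs\leq\dist(x,x')\leq s$.

\begin{proposition}[\sc Contraction]\label{pro:contraction}
Assume that $\ell_\rho$ is positive. There are constants $\theta<1$ and $C_k$ such that, for every word $w$ of length $n\geq 1$, we have on $J_{w_n}$
$$
\max w'\leq C_0\min w'\quad\text{ and }\quad|w^{(k)}|\leq C_k\theta^n\ \text{ for }k\geq1\ .
$$
Moreover, $\Lambda$ is uniformly perfect.
\end{proposition}

\begin{proof}
We use the following theorem of Ma\~n\'e \cite[Theorem A]{Mane}. Let $B$ be a $C^2$ map of the circle, and let $X\neq\bS$ be a compact invariant set without critical points, all of whose periodic points are hyperbolic and repelling. Then $|(B^n)'|$ grows exponentially, uniformly on $X$.

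Let $B$ be a smooth map of the circle equal to $a^{-1}$ near each $I_a$. It induces $\sigma$ on $\Lambda$, and the multipliers of its periodic points in $\Lambda$ are the numbers $e^{\ell_\rho(\gamma)}$. Since $B^n\circ w$ is the identity near $J_{w_n}$, the derivative $w'$ is exponentially small on $\Lambda\cap J_{w_n}$. Now
\begin{equation}\label{eq:chain}
\log w'=\sum_{j=1}^n(\log w_j')\circ(w_{j+1}\cdots w_n)\ .
\end{equation}
The oscillation of $\log w'$ on $J_{w_n}$ is thus at most a constant times $1+\sum_{j<n}|I_{w_{j+1}\cdots w_n}|$. This is $o(n)$, so $w'\leq C_1\theta^n$ on the whole of $J_{w_n}$ for some $\theta<1$. The lengths $|I_w|$ then decay exponentially, and the same estimate shows that the oscillation is bounded.

Suppose the bounds hold up to order $k$. By the chain rule, the derivatives of orders $1$ to $k$ of the $j$-th term of \eqref{eq:chain} are $O(\theta^{n-j})$. Those of $\log w'$ are therefore bounded. As $w^{(k+1)}/w'$ is a polynomial in them, the bound of order $k+1$ follows.

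Finally, bounded distortion gives $c>0$ such that $|I_{wa}|\geq c|I_w|$ and such that $\Lambda\cap I_w$ has diameter at least $c|I_w|$. Given $x$ in $\Lambda$ and a small $s$, let $w$ be the shortest prefix of $x$ with $|I_w|\leq s$. Then $\Lambda\cap I_w$ contains a point at distance at least $c^2s/2$ from $x$.
\end{proof}

\subsection{Gaps}
In this paragraph only, $\Gamma$ is any group as in Theorem~\ref{theo:criterion}, with limit set $\Lambda_0$. A {\em gap} of a Cantor set is a component of its complement. The gaps of $\Lambda_0$ form finitely many orbits, one for each funnel of the quotient surface, and the stabilizer of a gap is generated by a hyperbolic element \cite[Chapter 10]{Beardon}.

\begin{lemma}[\sc Extension across the gaps]\label{lem:gaps}
Let $\rho$ be a smooth action of $\Gamma$, and let $h:\Lambda_0\to\bS$ be a continuous, injective, equivariant map preserving the cyclic order. Assume that each orbit of gaps contains a gap $G$, with stabilizer generated by $\gamma$, such that
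\begin{enumerate}
\item the derivative of $\rho(\gamma)$ at $h(\gamma^+)$ is less than $1$,
\item $\rho(\gamma)$ has no fixed point in the gap $G'$ of $h(\Lambda_0)$ corresponding to $G$.
\end{enumerate}
Then $h$ extends to a topological conjugacy.
\end{lemma}

\begin{proof}
The maps $\gamma$ on $G$ and $\rho(\gamma)$ on $G'$ have no fixed point and move points in the same direction. They are thus conjugate by an increasing homeomorphism. Extending these homeomorphisms by equivariance gives an equivariant bijection of the circle which preserves the cyclic order, and hence is a homeomorphism.
\end{proof}

\section{The invariant Lorentz metric}\label{sec:metric}

We prove here the first item of Theorem~\ref{theo:criterion}. Until paragraph~\ref{sec:conclusion}, $\rho$ is a Schottky action satisfying \eqref{eq:symmetric}.

\subsection{Potentials and lightlike lines}
Let
$$
c_\gamma(x,y)=\log\gamma'(x)+\log\gamma'(y)\ ,\quad\text{so that}\quad c_{\gamma\delta}=c_\gamma\circ\delta+c_\delta\ .
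$$

\begin{definition}
An {\em invariant potential} on $\bA$, or on $\LL$, is a continuous function $u$ such that $u=u\circ\gamma+c_\gamma$ for all $\gamma$ in $\Gamma$.
\end{definition}

The form $e^u\,\rd x\wedge\rd y$ is invariant exactly when $u$ is an invariant potential on $\bA$. Along the lightlike lines through limit points, such a function is determined by the action up to a constant.

\begin{lemma}[\sc Lightlike lines]\label{lem:lines}
Let $x$ be in $\Lambda$, let $p_n=(x_1\cdots x_n)^{-1}$ and let $J=\bS\setminus\Int I_{x_1}$.
\begin{enumerate}
\item For $y$ and $y_0$ in $J$, the limit
$$
H_x(y,y_0)=\lim_{n\to\infty}\big(\log p_n'(y)-\log p_n'(y_0)\big)
$$
exists. It is smooth in $y$, and each of its derivatives is bounded independently of $x$.
\item Every invariant potential satisfies $u(x,y)-u(x,y_0)=H_x(y,y_0)$ for all $y$ and $y_0$ in $J$ for which the left side is defined.
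\end{enumerate}
The same statements hold with the two factors exchanged.
\end{lemma}

\begin{proof}
We have $\log p_n'=\sum_{j\leq n}\log (x_j^{-1})'\circ p_{j-1}$. By Proposition~\ref{pro:contraction}, each derivative of positive order of the $j$-th term is $O(\theta^j)$ on $J$. This proves the first item. By invariance,
$$
u(x,y)-u(x,y_0)=u(p_nx,p_ny)-u(p_nx,p_ny_0)+\log p_n'(y)-\log p_n'(y_0)\ .
$$
The points $(p_nx,p_ny)$ and $(p_nx,p_ny_0)$ lie in the compact set $\bigcup_{a\neq b}I_a\times I_b$, and their distance tends to $0$. The second item follows by uniform continuity.
\end{proof}

\subsection{The potential on the limit set}

\begin{proposition}\label{pro:livsic}
There is an invariant potential $u_0$ on $\LL$.
\end{proposition}

\begin{proof}
Let $c(x,y)=c_{x_1^{-1}}(x,y)$ on $\Sigma$. By Proposition~\ref{pro:contraction}, $c$ is H\"older for the symbolic metric. The periodic points of $F$ are the pairs $(w^+,w^-)$ with $w$ cyclically reduced, and the corresponding sum of $c$ is
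$$
c_{w^{-1}}(w^+,w^-)=\ell_\rho(w)-\ell_\rho(w^{-1})=0\ .
$$
On a mixing subshift of finite type, a H\"older function whose periodic sums vanish is the coboundary of a H\"older function (\cite{Livsic}, \cite[Theorem 1.28]{Bowen}). Thus $u_0=u_0\circ F+c$ for a continuous function $u_0$ on $\Sigma$.

By the end of paragraph~\ref{sec:coding}, $u_0(z)=u_0(\gamma z)+c_\gamma(z)$ whenever $z$ and $\gamma z$ lie in $\Sigma$. For any $z$ in $\LL$, the expression $u_0(\gamma z)+c_\gamma(z)$ is then the same for all $\gamma$ such that $\gamma z$ lies in $\Sigma$, and we take it as the definition of $u_0(z)$. This function is invariant, and it is continuous because $\Sigma$ is open in $\LL$.
\end{proof}

\subsection{Smooth extension}
The next lemma is a case of the regularity theorems of \cite{Journe,NT}. Its proof is short for a product, and we include it.

\begin{lemma}[\sc Separate smoothness]\label{lem:journe}
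Let $X$ and $Y$ be uniformly perfect compact subsets of $\R$, and let $u$ be a bounded function on $Z=X\times Y$. Assume that each function $u(\cdot,y)$, respectively $u(x,\cdot)$, extends smoothly to the convex hull of $X$, respectively $Y$, with derivatives of each order bounded independently of $x$ and $y$. Then $u$ extends to a smooth function on $\R^2$.
\end{lemma}

\begin{proof}
Fix $k$. All constants may depend on $k$. For $z=(x,y)$ in $Z$ and $s$ small, let $Z(z,s)$ be the intersection of $Z$ with the closed square of center $z$ and side $2s$. Uniform perfectness, applied at $k$ successive scales, gives $k+1$ points of $X\cap[x-s,x+s]$ whose mutual distances are at least a constant times $s$. The same holds for $Y$. Let $L_1$ and $L_2$ be the operators of Lagrange interpolation at these points, in the first and second variables. The interpolation formula shows that, for every polynomial $P$ of degree at most $k$ in each variable,
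\begin{equation}\label{eq:markov}
|\partial^\alpha P(z)|\leq C s^{-|\alpha|}\max_{Z(z,s)}|P|\ .
\end{equation}
Let $P_{z,s}=L_1L_2u$. By the one variable error estimate, on $Z(z,s)$ we have
$$
u-P_{z,s}=(u-L_1u)+L_1(u-L_2u)=O(s^{k+1})\ .
$$
Put $q=k+\frac12$. By \eqref{eq:markov}, $\partial^\alpha(P_{z,s}-P_{z,s/2})(z)=O(s^{q-|\alpha|})$. We sum these estimates over dyadic values of $s$. For $|\alpha|\leq k$, the numbers $\partial^\alpha P_{z,s}(z)$ converge as $s\to0$ to a limit $u_\alpha(z)$, with error $O(s^{q-|\alpha|})$. For $|\alpha|>k$, they are $O(s^{q-|\alpha|})$. Hence the polynomial $Q_z(\zeta)=\sum_{|\alpha|\leq k}u_\alpha(z)(\zeta-z)^\alpha/\alpha!$ satisfies
$$
u-Q_z=O(s^q)\quad\text{on } Z(z,s)\ ,
$$
uniformly in $z$. In particular $Q_z(z)=u(z)$. By \eqref{eq:markov}, this estimate determines $Q_z$, so that $u_\alpha$ does not depend on $k$.

If $z$ and $z'$ are at a small distance $s$, then $Q_z-Q_{z'}=O(s^q)$ on $Z(z',s)$. Using \eqref{eq:markov} once more,
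$$
\partial^\alpha Q_z(z')-u_\alpha(z')=O(s^{q-|\alpha|})\quad\text{for }|\alpha|\leq k\ .
$$
These estimates, for all $k$, are the hypotheses of Whitney's extension theorem \cite{Whitney}, which gives a smooth function whose derivatives on $Z$ are the $u_\alpha$.
\end{proof}

A smooth function is {\em flat} on a set if it vanishes there with all its derivatives.

\begin{corollary}\label{cor:defect}
There is a smooth function $U$ on $\bA$ such that, for every $\gamma$, the function $b_\gamma=U\circ\gamma+c_\gamma-U$ is flat on $\LL$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:lines}, Lemma~\ref{lem:journe} applies to $u_0$ on each set $(\Lambda\cap I_a)\times(\Lambda\cap I_b)$ with $a\neq b$. By invariance, $u_0$ is the restriction of a smooth function near each point of $\LL$. Since $\LL$ is closed in $\bA$, a partition of unity gives a smooth extension $U$ of $u_0$. Then $b_\gamma$ vanishes on $\LL$. As $\Lambda$ is perfect, both partial derivatives of a function vanishing on $\LL$ again vanish there. Flatness follows by induction.
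\end{proof}

\subsection{Removing a flat defect}
Let $\mathbf H=\bA\cap(\bS\times\Lambda)$ and $\mathbf V=\bA\cap(\Lambda\times\bS)$ be the unions of the horizontal and of the vertical lines through limit points.

\begin{lemma}[\sc Splitting]\label{lem:splitting}
A smooth function $b$ on $\bA$ which is flat on $\LL$ is the sum of a smooth function flat on $\mathbf H$ and a smooth function flat on $\mathbf V$.
\end{lemma}

\begin{proof}
Let $d$ be a regularized distance to $\Lambda$ \cite[Chapter VI]{Stein}: it is comparable to $\dist(\cdot,\Lambda)$, and is smooth outside $\Lambda$ with $|d^{(k)}|\leq C_kd^{1-k}$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. The function $\psi(x,y)=\chi(d(y)/d(x))$ is smooth on $\bA\setminus\LL$. It equals $0$ near $\mathbf H\setminus\LL$ and $1$ near $\mathbf V\setminus\LL$. Where it is not locally constant, $d(x)$ and $d(y)$ are comparable. Its derivatives of order $k$ are thus $O(\dist(\cdot,\Lambda\times\Lambda)^{-k})$. Therefore $\psi b$ and $(1-\psi)b$, extended by $0$ on $\LL$, have the required properties.
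\end{proof}

\begin{proposition}[\sc Flat cocycles are trivial]\label{pro:flat}
Let $b$ be a smooth function on $\bA$ which is flat on $\LL$, and let $a$ be in $\cB$. There is a smooth function $v$ on $\bA$ such that
$$
v\circ a-v=b\ ,\qquad v\circ s=v\quad\text{for } s\in\cB\setminus\{a\}\ .
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:splitting} and the symmetry between the factors, we may assume that $b$ is flat on $\mathbf H$. Choose $\epsilon>0$ and a smooth function $\varphi$ on $\bS$ which equals $1$ on the $2\epsilon$-neighborhood of $\Lambda\cap I_{a^{-1}}$ and $0$ on the $2\epsilon$-neighborhood of the rest of $\Lambda$. Let $\eta(w)=1$ if the word $w$ begins with $a^{-1}$, and $\eta(w)=0$ otherwise. We set
\begin{equation}\label{eq:series}
v(x,y)=\sum_{w\in\Gamma}\big(\eta(w)-\varphi(wx)\big)\,b(wx,wy)\ .
\end{equation}

\medskip
\noindent{\sc First step:} the series converges with all its derivatives on every compact set $E$ of $\bA$.

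Choose $N$ such that no interval associated with a word of length $N$ contains both coordinates of a point of $E$. Let $w$ have length $n>N$ and let $w_*$ be its suffix of length $N$. The map $w_*$ sends the complement of $I_{w_*^{-1}}$ into $I_{w_{n-N+1}}$. For $(x,y)$ in $E$, at least one of $wx$ and $wy$ thus belongs to $I_{w_1\cdots w_{n-N+1}}$. This point is within $C\theta^n$ of $\Lambda\cap I_{w_1}$, where $C$ depends on $E$. Assume $n$ large enough that $C\theta^n<\epsilon$.

Suppose that $(x,y)$ is in the support of the term indexed by $w$. Since $\varphi=\eta(w)$ on the $2\epsilon$-neighborhood of $\Lambda\cap I_{w_1}$, the point $wx$ is at distance at least $2\epsilon$ from that set. Hence
$$
\dist(wy,\Lambda\cap I_{w_1})\leq C\theta^n\quad\text{ and }\quad\dist(wx,wy)\geq\epsilon\ .
$$
The point $(wx,wy)$ thus lies in a fixed compact set of $\bA$, exponentially close to $\mathbf H$. By flatness, the derivatives of $b$ of order at most $k$ at this point are $O(\theta^{pn})$ for every $p$. On the other hand, by the chain rule there is $M_k$ such that the derivatives of $w$ of orders $1$ to $k$ are bounded by $M_k^n$ on the whole circle. There are at most $(2r)^n$ words of length $n$. Taking $p$ large gives convergence in $C^k(E)$.

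\medskip
\noindent{\sc Second step:} the equations hold.

For $s$ in $\cB$, reindexing \eqref{eq:series} gives
$$
v\circ s-v=\sum_{w\in\Gamma}\big(\eta(ws^{-1})-\eta(w)\big)\,b\circ w\ .
$$
The words $w$ and $ws^{-1}$ have the same first letter unless one of them is trivial. For $w=s$ the coefficient is $0$. For $w=1$ it is $\eta(s^{-1})$, which is $1$ if $s=a$ and $0$ otherwise.
\end{proof}

\subsection{Proof of the criterion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:criterion}, first item]
Assume \eqref{eq:symmetric}, and let $U$ and $b_\gamma$ be given by Corollary~\ref{cor:defect}. Applying Proposition~\ref{pro:flat} to each $b_a$ and adding the results, we get a smooth $v$ with $v\circ a-v=b_a$ for all $a$ in $\cB$. Then $u=U-v$ satisfies $u=u\circ a+c_a$ for all $a$ in $\cB$. The smooth form $e^u\,\rd x\wedge\rd y$ is therefore invariant.

The converse is in \cite[Proposition 1.7]{Monclair}, and we recall the argument. If $e^u\,\rd x\wedge\rd y$ is invariant, evaluation at $(\gamma^+,\gamma^-)$ gives $\gamma'(\gamma^+)\gamma'(\gamma^-)=1$. If $\gamma'(\gamma^-)$ were $1$, then $\gamma$ would preserve the measure $e^{u(x,\gamma^-)}\rd x$ on $\bS\setminus\{\gamma^-\}$. This is impossible, since $\gamma$ maps a compact interval around $\gamma^+$ strictly into itself.
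\end{proof}

\begin{remark}
The first item extends to convex cocompact groups with torsion and Cantor limit set. It suffices to apply it to a torsion free normal subgroup of finite index, and to add the finitely many translates of the resulting form.
\end{remark}

\section{Projective systems}

We now build Schottky actions with a controlled spectrum. In this section, unless another action is specified, $I_w$ refers to the Fuchsian action of the Schottky group $\Gamma$. For a hyperbolic element $g$ of $\psld$, we denote its translation length by $\tau(g)$. Its derivative at its attracting fixed point is $e^{-\tau(g)}$.

\subsection{From a system to an action}

\begin{definition}
A {\em projective system of depth $m\geq1$} consists of closed intervals $K_w$ in $\Rp$, indexed by the words of lengths $m$ and $m+1$, and of elements $g_w$ of $\psld$, indexed by the words of length $m+1$, such that
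\begin{enumerate}
\item for each of the two lengths, the $K_w$ are pairwise disjoint and have the same cyclic order as the $I_w$,
\item for $w$ of length $m$, we have $K_{wa}\subset\Int K_w$ and $g_{aw}(K_w)=K_{aw}$ whenever $wa$, respectively $aw$, is reduced.
\end{enumerate}
A {\em realization} of the system is a smooth action $\rho$ of $\Gamma$ such that $\rho(a)=g_{aw}$ near $K_w$, for every word $aw$ of length $m+1$.
\end{definition}

For a cyclically reduced word $\gamma=x_1\cdots x_n$, with indices taken modulo $n$, define
\begin{equation}\label{eq:product}
g(\gamma)=g_{x_1\cdots x_{m+1}}\,g_{x_2\cdots x_{m+2}}\cdots g_{x_n\cdots x_{n+m}}\ .
\end{equation}

\begin{proposition}[\sc Realization]\label{pro:realization}
Consider a projective system.
\begin{enumerate}
\item A realization is a Schottky action as soon as, for one gap in each orbit, the generator of the stabilizer acts with only two fixed points.
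\item There is a realization which is a Schottky action.
\item For such a realization, $\ell_\rho(\gamma)=\tau(g(\gamma))$ for every cyclically reduced $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For longer words, define inductively $K_{x_1\cdots x_n}=g_{x_1\cdots x_{m+1}}(K_{x_2\cdots x_n})$. Since the $g_w$ preserve the orientation, these intervals are nested and ordered in the same way as the $I_w$. Each $g_{aw}$ sends $K_w$ into the interior of an interval indexed by a word of length $m$. It therefore contracts, by a uniform factor, the Hilbert metrics of the interiors of these intervals. The intersection of the $K_{x_1\cdots x_n}$ over $n$ is thus a point $h(x)$. The map $h$ from $\partial\Gamma$ to $\Rp$ is continuous, injective and preserves the cyclic order.

This map is equivariant for every realization $\rho$. If $\gamma$ is cyclically reduced, $\rho(\gamma)$ agrees near $h(\gamma^+)$ with $g(\gamma)$, which is hyperbolic and attracts to that point. The first item follows from Lemma~\ref{lem:gaps}, and the third is now immediate.

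We turn to the second item. For $a$ in $\cB$, a realization is prescribed near the pairwise disjoint intervals
$$
K_w\ \text{ with } w_1\neq a^{-1}\ ,\qquad K_{a^{-1}w}\ \text{ with } w_1\neq a\ ,
$$
where $w$ has length $m$. It has to send them to $K_{aw}$ and $K_w$ respectively. These images are pairwise disjoint and the cyclic order is respected, as this is the case for the $I_w$. The prescribed maps therefore extend to a smooth diffeomorphism $\rho(a)$. Since $\Gamma$ is free, we obtain a realization.

It remains to adjust it in the gaps. Represent a gap by the pair $(x,y)$ of its left and right endpoints. The gaps represented in $\Sigma$ are finite in number, meet every orbit of gaps, and are permuted by $F$. For such a gap $G=(x,y)$, the first return of $F$ generates the stabilizer of $G$. Its action on $h(\partial\Gamma)$ has derivative greater than $1$ at $h(x)$ and less than $1$ at $h(y)$. Let us precompose $\rho(x_1^{-1})$ with a diffeomorphism compactly supported in the gap $(h(x),h(y))$. This changes the step of $F$ starting at $G$. It also changes $\rho(x_1)$ on the next gap, but the step starting there uses the letter $x_2^{-1}\neq x_1$. No other step is thus affected. In this way we can replace the return map on $(h(x),h(y))$ by any diffeomorphism with the same germs at the endpoints, and we choose one without interior fixed point. After doing so once in each cycle of $F$, Lemma~\ref{lem:gaps} applies.
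\end{proof}

\subsection{Deforming a Fuchsian action}

\begin{proof}[Proof of Theorem~\ref{theo:deformation}]
Let $a$ and $b$ be distinct elements of $\cB$. Let $(T_t)$ be the one-parameter subgroup of $\psld$ containing $ab$, normalized so that $\tau(T_t\,ab)=\tau(ab)+t$ for small $t$. Let $X$ be the vector field generating it.

\medskip
\noindent{\sc First step:} the actions.

For a word $cd$ of length $2$, let $g_{cd}=c$, except that
$$
g_{ab}=T_t\,a\ ,\qquad g_{b^{-1}a^{-1}}=T_{-t}\,b^{-1}\ .
$$
With $K_c=I_c$ and $K_{cd}=g_{cd}(I_d)$, this is a projective system of depth $1$ for small $t$. Let $\Phi_t$ be the flow of a smooth vector field equal to $X$ near $I_{ab}$, and supported in $\Int I_a$ away from the other intervals $I_{ad}$. Similarly, let $\Psi_t$ be the flow of a vector field equal to $-X$ near $I_{b^{-1}a^{-1}}$, and supported in $\Int I_{b^{-1}}$ away from the other intervals $I_{b^{-1}d}$. Set
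$$
\rho_t(a)=\Phi_t\circ a\ ,\qquad\rho_t(b^{-1})=\Psi_t\circ b^{-1}\ ,
$$
and leave the other elements of $\cB$ unchanged. For small $t$, this is a realization. A diffeomorphism $C^1$-close to a hyperbolic element of $\psld$ has exactly two fixed points, and there are finitely many orbits of gaps. By Proposition~\ref{pro:realization}, $\rho_t$ is a Schottky action for small $t$.

\medskip
\noindent{\sc Second step:} these actions are area preserving.

Let $\gamma$ be cyclically reduced. The occurrences of $ab$ and of $b^{-1}a^{-1}$ in the cyclic word $\gamma$ have no letter in common. After a cyclic permutation, none of them is cut by the ends of the word. Let $P=T_t\,ab$. Since $T_t$ commutes with $ab$, the product \eqref{eq:product} is obtained from $\gamma$ by replacing each $ab$ with $P$ and each $b^{-1}a^{-1}$ with $P^{-1}$. It follows that $g(\gamma^{-1})=g(\gamma)^{-1}$. Thus \eqref{eq:symmetric} holds, and $\rho_t$ is area preserving by the first item of Theorem~\ref{theo:criterion}.

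\medskip
\noindent{\sc Final step:} the spectrum is not Fuchsian for $t\neq0$.

By the same description of $g(\gamma)$,
$$
\ell_{\rho_t}(ab)=\tau(ab)+t\ ,\qquad\ell_{\rho_t}(\gamma)=\tau(\gamma)\quad\text{for }\gamma\in\{a,\,b,\,ab^{-1},\,a^2b^{-1}\}\ .
$$
Suppose that a conjugacy into $\psld$ is bi-Lipschitz on the limit set. By \eqref{eq:lipschitz}, $\ell_{\rho_t}$ is then the translation length function of a representation in $\psld$. Lift this representation and $\rho_0$ to $\sld$ so that $a$ and $b$ have positive traces. These traces $\alpha$ and $\beta$ are the same for both representations. Writing $\zeta=\tr(ab^{-1})$, we have
$$
\tr(a^2b^{-1})=\alpha\zeta-\beta\ ,\qquad\tr(ab)=\alpha\beta-\zeta\ .
$$
The two representations have the same values of $|\zeta|$ and of $|\alpha\zeta-\beta|$. Since $\alpha\beta\neq0$, they have the same $\zeta$, hence the same trace of $ab$. This forces $t=0$.
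\end{proof}

\subsection{Prescribing the spectrum}
For a continuous function $f$ on $\partial\Gamma$ and a cyclically reduced word $\gamma$ of length $n$, let
$$
\ell_f(\gamma)=\sum_{j=0}^{n-1}f(\sigma^j\gamma^+)\ .
$$
We extend $\ell_f$ to $\Gamma\setminus\{1\}$ by invariance under conjugation.

\begin{definition}\label{def:admissible}
A function $\ell$ on $\Gamma\setminus\{1\}$ is {\em admissible} if
\begin{enumerate}
\item $\ell=\ell_f$ for a positive continuous function $f$,
\item $\ell(\gamma)=\ell(\gamma^{-1})$ for all $\gamma$,
\item for some $s<1$, the sum of $e^{-s\ell(\gamma)}$ over cyclically reduced words is finite.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{theo:spectra}]
Let $\rho$ be an area preserving Schottky action. It satisfies \eqref{eq:symmetric}, and we use the map $B$ and the intervals $I_w$ of Proposition~\ref{pro:contraction} for this action. For large $N$, the function $f=\frac1N\log(B^N)'$ is positive on $\Lambda$, and $\ell_f=\ell_\rho$. By bounded distortion, the intervals $I_{wa}$ cover at most a fixed proportion $\lambda<1$ of $I_w$, and $e^{-\ell_\rho(w)}\leq C|I_w|$ if $w$ is cyclically reduced. The words of length $n$ thus contribute $O(\lambda^ne^{(1-s)n\max f})$ to the sum in Definition~\ref{def:admissible}. This sum converges for $s$ close to $1$, so $\ell_\rho$ is admissible.

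Conversely, let $\ell=\ell_f$ be admissible, and assume first that $f$ only depends on the first $m+1$ letters, with $m\geq1$. Let $M$ be the matrix indexed by words of length $m$ whose entry at $(x_1\cdots x_m,\,x_2\cdots x_{m+1})$ is $e^{-f(x_1\cdots x_{m+1})}$ for each word $x_1\cdots x_{m+1}$, and whose other entries are $0$. The trace of $M^n$ is the sum of $e^{-\ell(\gamma)}$ over the cyclically reduced words of length $n$, which tends to $0$. As $M$ is primitive, its spectral radius is less than $1$ by the Perron--Frobenius theorem. The vector $L=\sum_{n\geq0}M^n\mathbf 1$ is thus well defined and positive, and $ML=L-\mathbf 1$.

In an affine chart, choose pairwise disjoint intervals $K_w$ of length $L_w$, for $w$ of length $m$, in the prescribed cyclic order. Since $(ML)_w<L_w$, there is room in the interior of $K_{x_1\cdots x_m}$ for pairwise disjoint intervals $K_{x_1\cdots x_{m+1}}$, in the prescribed order, of lengths
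$$
e^{-f(x_1\cdots x_{m+1})}\,L_{x_2\cdots x_{m+1}}\ .
$$
Let $g_{aw}$ be the increasing affine map from $K_w$ to $K_{aw}$. We obtain a projective system for which $g(\gamma)$ has slope $e^{-\ell(\gamma)}$. Proposition~\ref{pro:realization} gives a Schottky action with spectrum $\ell$, which is area preserving by the first item of Theorem~\ref{theo:criterion}.

For a general $f$ and a small $\epsilon$, choose $f_1$ depending only on the first $m+1$ letters with $|f_1-f|\leq\epsilon f$. Let $f_2(w)=\frac12(f_1(w)+f_1(w^{-1}))$ on words of length $m+1$. Then
$$
\ell_{f_2}(\gamma)=\tfrac12\big(\ell_{f_1}(\gamma)+\ell_{f_1}(\gamma^{-1})\big)
$$
lies between $(1-\epsilon)\ell(\gamma)$ and $(1+\epsilon)\ell(\gamma)$. It is admissible when $\epsilon$ is small, and the previous case applies.
\end{proof}

\section{Groups with a cusp}

The obstruction below comes from comparing the two sides of a parabolic fixed point, as in \cite[Proposition 3.1]{Monclair}. In our case the germ at the fixed point is projective, and the obstruction is invisible near the limit set.

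\begin{lemma}\label{lem:parabolic}
Let $\varphi$ be a diffeomorphism of $\Rp=\R\cup\{\infty\}$ with compact support in $(0,1)$, and let $p(x)=\varphi(x)+1$. If $p$ preserves a continuous area form on $\bA$, then $\varphi$ is the identity.
\end{lemma}

\begin{proof}
Write the form as $f(x,y)\,\rd x\wedge\rd y$ in the affine chart. By continuity at $\infty$, the limits
$$
\alpha(x)=\lim_{|y|\to\infty}y^2f(x,y)\ ,\qquad\beta(y)=\lim_{|x|\to\infty}x^2f(x,y)
$$
exist and are nonzero. For $x\geq1$ and $y\leq0$, invariance under $p^n$ gives $f(x,y-n)=f(x+n,y)$. Multiplying by $n^2$ and letting $n$ grow, we get $\alpha(x)=\beta(y)$. Exchanging the factors gives the same equality for $x\leq0$ and $y\geq1$. Thus $\alpha$ is constant on $(-\infty,0]$ and on $[1,\infty)$.

Letting $y$ tend to $+\infty$ in the invariance equation gives $\alpha=(\alpha\circ p)\,p'$. Since $p^2$ sends $[-1,0]$ to $[1,2]$, its derivative $\varphi'(x+1)$ is constant on $[-1,0]$. Hence $\varphi$ is the identity.
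\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:criterion}, second item]
The quotient surface has a cusp and a funnel. A loop $a$ around the cusp is therefore part of a basis of the free group $\Gamma$. Replacing $a$ by its inverse if necessary, choose an affine chart in which $a(x)=x+1$. Let $J$ be a compact interval in $(0,1)$ disjoint from the limit set $\Lambda_0$, and let $\varphi$ be a nontrivial smooth diffeomorphism supported in $J$. Set $\rho(a)=a\circ\varphi$ and leave the other basis elements unchanged.

For every $\gamma$, the maps $\rho(\gamma)$ and $\gamma$ agree on a neighborhood of $\Lambda_0$ which does not depend on $\varphi$. Choose one gap in each of the finitely many orbits. If $\varphi$ is close enough to the identity, the generators of their stabilizers still have no fixed point inside these gaps. By Lemma~\ref{lem:gaps}, the identity of $\Lambda_0$ extends to a topological conjugacy. All fixed points of nontrivial elements thus lie in $\Lambda_0$, where the derivatives are unchanged, so $\rho$ is spectrally M\"obius-like. By Lemma~\ref{lem:parabolic}, it preserves no continuous area form.
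\end{proof}

\section{Analytic actions}

Let $\rho$ be a real analytic Schottky action satisfying \eqref{eq:symmetric}, and let $u$ be the smooth invariant potential on $\bA$ built in Section~\ref{sec:metric}. The function $u$ need not be analytic. We will nevertheless extract from it an analytic projective structure on the circle.

\subsection{Curvature}
Let
$$
\kappa=e^{-u}\,\partial_x\partial_yu\ ,\qquad Q_x(y)=\partial_y^2u-\tfrac12(\partial_yu)^2\ .
$$
Up to a constant factor, $\kappa$ is the curvature of $e^u\,\rd x\,\rd y$. It is $\Gamma$-invariant, since $\partial_x\partial_yc_\gamma=0$. The function $Q_x$ is the Schwarzian derivative of the affine parameter $\int e^{u(x,y)}\,\rd y$ of a vertical line. Denoting the Schwarzian derivative by $S$, we get from the invariance of $u$ and from a direct differentiation
\begin{equation}\label{eq:Q}
Q_x=(Q_{\gamma x}\circ\gamma)\,(\gamma')^2+S\gamma\ ,\qquad\partial_xQ_x=e^u\,\partial_y\kappa\ .
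\end{equation}
The use of $\kappa$ in the next lemma follows \cite{Ghys87,Monclair}.

\begin{lemma}\label{lem:jets}
For $y$ in $\Lambda$, the Taylor series of $Q_x$ at $y$ does not depend on $x\neq y$.
\end{lemma}

\begin{proof}
Since $F$ has a dense orbit in $\Sigma$, the function $\kappa$ is constant on $\LL$. Let $y$ be in $\Lambda$, let $x\neq y$, and choose $x_0$ in $\Lambda\setminus\{y\}$. The images of $(x,y)$ and $(x_0,y)$ under $(y_1\cdots y_n)^{-1}$ stay in a compact set of $\bA$, and their distance tends to $0$. Thus $\kappa$ is constant on $\mathbf H$. As $\Lambda$ is perfect, $\partial_y^j\kappa$ vanishes on $\mathbf H$ for all $j\geq1$. By \eqref{eq:Q}, so does $\partial_x\partial_y^jQ_x$ for all $j\geq0$. The result follows because $\bS\setminus\{y\}$ is connected.
\end{proof}

\begin{lemma}\label{lem:analytic}
For $x$ in $\Lambda$, the function $Q_x$ is analytic on $\bS\setminus\{x\}$.
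\end{lemma}

\begin{proof}
By Proposition~\ref{pro:contraction}, there are $N$ and $\epsilon>0$ such that every word $w$ of length $N$ extends holomorphically, with $|w'|\leq\frac12$, to the complex $\epsilon$-neighborhood of $J_{w_N}$. It maps this neighborhood into the $\epsilon$-neighborhood of $I_{w_1}$. We can therefore compose these extensions. In the notation of Lemma~\ref{lem:lines}, the maps $p_n$ extend for large $n$ to a fixed complex neighborhood of $J$, with exponentially small derivative. The tail of the series defining $H_x$ converges uniformly there. Hence $u(x,\cdot)$ and $Q_x$ are analytic on $\bS\setminus I_{x_1}$.

Applying this to $\sigma^nx$ and using \eqref{eq:Q}, we see that $Q_x$ is analytic on $\bS\setminus I_{x_1\cdots x_{n+1}}$ for every $n$.
\end{proof}

\subsection{The invariant projective structure}

\begin{proof}[Proof of Theorem~\ref{theo:analytic}]
Let $x$ and $x'$ be distinct points of $\Lambda$ which are not endpoints of gaps. Both components of $\bS\setminus\{x,x'\}$ meet $\Lambda$. By Lemmas~\ref{lem:jets} and~\ref{lem:analytic}, $Q_x=Q_{x'}$ on both. These functions thus define a single analytic function $Q$ on $\bS$, and \eqref{eq:Q} gives $Q=(Q\circ\gamma)(\gamma')^2+S\gamma$.

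Let $D:\R\to\Rp$ be an orientation preserving analytic immersion with $SD=Q$. For every lift $\tilde\gamma$ to $\R$ of an element of $\Gamma$, there is $m(\tilde\gamma)$ in $\psld$ with $D\circ\tilde\gamma=m(\tilde\gamma)\circ D$. Let $m_0$ correspond to the translation by $1$. It commutes with every $m(\tilde\gamma)$. For $\gamma\neq1$, choose the lift which has fixed points. Then $m(\tilde\gamma)$ has a fixed point with multiplier different from $1$, so it is hyperbolic.

Suppose that $m_0$ is nontrivial. Then it is hyperbolic, and has the same two fixed points as all these $m(\tilde\gamma)$. The lifts of all points $\gamma^+$ thus lie in the preimage of two points under $D$, which is closed and discrete. This is impossible, since there are infinitely many points $\gamma^+$ in $\bS$.

Hence $D$ descends to an equivariant analytic covering from $\bS$ to $\Rp$, of some degree $d$. A nontrivial element $\gamma$ preserves the $2d$ preimages of the fixed points of $m(\tilde\gamma)$ and their cyclic order. It fixes one of them, and so fixes them all. Therefore $d=1$, and $D$ is the required conjugacy.
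\end{proof}

\end{document}
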